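\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\calO{\mathcal{O}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Irreducible Iterates]{A Short Proof of Jones's Theorem on Irreducible
Iterates Reducible Modulo Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 37P15, 11R09}

\begin{abstract}
Jones constructed quadratic polynomials whose iterates are irreducible over
$\Q$ and, from a prescribed point on, reducible modulo every prime. We deduce
the irreducibility directly from Eisenstein's criterion: after a translation,
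either the iterate is Eisenstein at $2$, or it has an Eisenstein factor of half
its degree over a quadratic field. We also prove Jones's theorem over every
number field in which the ideal $(2)$ is not a square, by examining the middle
coefficient of a hypothetical factorization.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

It has been known since Hilbert that an irreducible polynomial in $\Z[x]$ can
factor modulo every prime. The most familiar examples are $x^{2^n}+1$ for
$n \geq 2$, whose irreducibility follows from a translation and Eisenstein's
criterion. Jones \cite{Jones} placed these examples in a much larger family,
obtained by iterating quadratic polynomials. Our purpose is to show that nearly
the same proof works for the whole family. Throughout, $f^i$ is the $i$-fold
composite of $f$, with $f^0(x)=x$.

\begin{theorem}[{\cite[Theorem 1.1]{Jones}}] \label{main}
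Fix integers $m$ and $n \geq 2$, and write $f_0(x) = x^2+m$. Choose a perfect
square $s > f_0^{n-1}(0)^2$ that is even when $m$ is odd and $n$ is even, and
odd in all other cases. Define
\[
\gamma = s - f_0^n(0), \qquad f(x) = (x-\gamma)^2+\gamma+m.
\]
Then each iterate $f^i$ with $i \geq n$ is irreducible over $\Q$ and reducible
modulo every prime.
\end{theorem}

For example, $m=1$, $n=2$, $s=4$ gives $f(x) = (x-2)^2+3$, which Jones singles
out because none of its iterates is Eisenstein. Nevertheless
\[
f^2(x+2) = (x^2+1)^2+3 = \bigl(x^2+1+\sqrt{-3}\bigr)\bigl(x^2+1-\sqrt{-3}\bigr),
\]
and the two factors are Eisenstein at the prime $(2)$ of $\Q(\sqrt{-3})$.
Whenever $\gamma+m \equiv 3 \bmod 4$, a translate of each iterate splits in this
way into two factors whose constant terms differ by an element of valuation one
at a prime above $2$. This forces at least one factor to be Eisenstein, and one
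is enough.

Jones obtains Theorem \ref{main}, and its extension to number fields (Corollary
\ref{numcor} below), from the following criterion. We give a short proof of this
as well.

\begin{theorem}[{\cite[Theorem 1.3]{Jones}}] \label{numfield}
Let $\calO$ be the ring of integers of a number field $F$, and let $\q$ be a
prime of $\calO$ at which $2$ has odd valuation. Suppose that
$\gamma, m \in \calO$ are incongruent modulo $\q$ and that $-(\gamma+m)$ is a
non-square in $F$. Then $f(x) = (x-\gamma)^2+\gamma+m$ has all of its iterates
irreducible over $F$.
\end{theorem}

The proof in \cite{Jones} climbs the tower of fields generated by roots of the
successive iterates. At each level it applies Capelli's lemma, takes a norm down
to the splitting field of $f$, and solves for the condition that this norm be a
square. The outcome is a test \cite[Theorem 2.3]{Jones} involving the radical
expressions
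$\frac12\bigl(\pm(f^{i-1}(\gamma)-\gamma) \pm \sqrt{f^i(\gamma)}\bigr)$, whose
valuations are then computed. Neither of our irreducibility proofs uses the
tower, the norms, or this test. Over $\Q$ we treat each iterate directly,
without reference to the previous one. Over a number field we use induction, but
the inductive step is a comparison of coefficients in $\calO$.

Several earlier results are close to ours. The irreducibility in Theorem
\ref{main} also follows from a theorem of Ayad and McQuillan
\cite[Theorem 3]{AM} on quadratics whose discriminant is divisible by $4$ but
not by $16$; their paper too develops a test by square roots along the tower.
(We rely here on the accounts of \cite{AM} in \cite{Goksel, SW}.) The easier
case $\gamma+m \equiv 1 \bmod 4$ of our Eisenstein argument is known, by work of
Odoni \cite{Odoni} and Smith and Wolske \cite[Section 4.1]{SW}. It is also known
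that a first reducible iterate factors, after translation, as $H(x)H(-x)$; see
\cite[Proposition 2.6]{JB} and \cite[Theorem 2.5]{Illig}. The coefficients of
this identity are compared in degrees $4$ and $8$ in \cite{Goksel, Illig}, and
Banerjee and Kundu \cite{BK} give a test modulo $4$ for the irreducibility of
$Q(x^2)$ with $Q \in \Z[x]$. Our argument for reducibility modulo primes is the
standard one, as in \cite[Theorem 2.5]{Jones}. The steps that we have not seen
elsewhere are the use of the two conjugate factors in Lemma \ref{eis}, and the
use of the middle coefficient to handle all degrees in Theorem \ref{numfield}.
None of the results just cited is assumed below.

Section \ref{setup} records the shape of the iterates and proves their
reducibility modulo primes. Section \ref{rationals} proves Theorem \ref{main}.
Section \ref{numfields}, which is independent of Section \ref{rationals}, proves
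Theorem \ref{numfield} and Corollary \ref{numcor}. We do not revisit the results
of \cite{Jones} on primitive examples, function fields, or stable primes.

\section{Setup and basic results} \label{setup}

Let $\calO$ be the ring of integers of a number field. Given
$\gamma, m \in \calO$, put
\[
c = \gamma+m, \qquad f(x) = (x-\gamma)^2+c, \qquad f_0(x) = x^2+m.
\]
From $f(x+\gamma) = f_0(x)+\gamma = x^2+c$ we obtain, for $i \geq 1$,
\begin{equation} \label{shape}
f^i(x+\gamma) = f_0^i(x)+\gamma = f_0^{i-1}(x)^2+c = f^{i-1}(x^2+c).
\end{equation}
Since squaring is additive modulo $2$, we also have
\begin{equation} \label{modtwo}
f_0^{i-1}(x) \equiv x^N + a \pmod{2}, \qquad
\text{where } N = 2^{i-1},\ a = f_0^{i-1}(0).
\end{equation}
If $\gamma = s-f_0^n(0)$, then setting $x=0$ in \eqref{shape} gives
\begin{equation} \label{choice}
f^n(\gamma) = s, \qquad c = s - f_0^{n-1}(0)^2.
\end{equation}

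\begin{proposition} \label{red}
If $n \geq 2$ and $f^n(\gamma)$ is a square in $\calO$, then $f^i$ is reducible
modulo every prime of $\calO$ for all $i \geq n$.
\end{proposition}

\begin{proof}
As $f^i = f^n \circ f^{i-n}$, it is enough to treat $i=n$. Work over a residue
field $k$, with $r$ elements. By \eqref{shape}, $f^n(x+\gamma) = Q(x^2)$, where
$Q$ is monic of even degree $N = 2^{n-1}$ and $Q(0)$ is a square. We may assume
that $Q$ is irreducible. Let $\alpha$ be a root of $Q$. If $r$ is odd, then
since the roots of $Q$ have product
$\alpha^{1+r+\cdots+r^{N-1}} = Q(0) \neq 0$, we get
\[
\alpha^{(r^N-1)/2} = Q(0)^{(r-1)/2} = 1.
\]
So $\alpha$ is a square in $k(\alpha)$, as it automatically is when $r$ is even.
Thus $Q(x^2)$, which has degree $2N$, has a root in an extension of degree $N$,
and is reducible.
\end{proof}

\section{Results for the rational numbers} \label{rationals}

The irreducibility we need has nothing to do with iteration.

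\begin{lemma} \label{eis}
Let $h \in \Z[x]$ be monic of degree $N \geq 1$ with $h \equiv x^N+1 \bmod 2$,
and let $c$ be an odd integer such that $-c$ is not a square. Then $h(x)^2+c$ is
irreducible over $\Q$.
\end{lemma}

\begin{proof}
If $c \equiv 1 \bmod 4$, then $h(x)^2+c \equiv x^{2N} \bmod 2$ and
$h(0)^2+c \equiv 2 \bmod 4$, so $h(x)^2+c$ is Eisenstein at $2$.

If $c \equiv 3 \bmod 4$, put $\delta = \sqrt{-c}$. Since
$-c \equiv 1 \bmod 4$, the prime $2$ is unramified in the quadratic field
$K = \Q(\delta)$. Let $\p$ be a prime of $K$ above $2$. From
$\delta^2 \equiv 1$ we get $\delta \equiv 1 \bmod \p$, so both $h-\delta$ and
$h+\delta$ are congruent to $x^N$ modulo $\p$. Their constant terms differ by
$2\delta \notin \p^2$, and hence one of the two polynomials is Eisenstein at
$\p$. A root $\alpha$ of that polynomial has degree $N$ over $K$, and
$\Q(\alpha)$ contains $K$ because $h(\alpha) = \pm\delta$. Thus $\alpha$ is a
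root of $h(x)^2+c$ of degree $2N$ over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reducibility modulo every prime follows from \eqref{choice} and Proposition
\ref{red}.

Modulo $2$, the orbit of $0$ under $f_0$ is $0, m, 0, m, \ldots$, so
$f_0^{n-1}(0)$ is odd exactly when $m$ is odd and $n$ is even. The hypotheses on
$s$ therefore say that $c = s-f_0^{n-1}(0)^2$ is odd and positive. Given
$i \geq 1$, take $N$ and $a$ as in \eqref{modtwo}, and let
$h(x) = f_0^{i-1}(x+a+1)$. Then $h \equiv x^N+1 \bmod 2$ by \eqref{modtwo}, and
$h(x)^2+c$ is a translate of $f^i$ by \eqref{shape}. Lemma \ref{eis} shows that
$f^i$ is irreducible.
\end{proof}

\section{Results for number fields} \label{numfields}

When $v_\q(2) > 1$, the difference $2\delta$ no longer has valuation one, and
the proof of Lemma \ref{eis} does not apply. The congruence \eqref{modtwo} still
suffices, because it lets us read off an element of valuation $v_\q(2)/2$ from a
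factor of the first reducible iterate.

\begin{proof}[Proof of Theorem \ref{numfield}]
Since $2 \in \q$, the hypotheses say that $c \notin \q$ and that $f$ is
irreducible. Suppose that $f^{i-1}$ is irreducible and $f^i$ is reducible for
some $i \geq 2$. Take $N$ and $a$ as in \eqref{modtwo}, so that $N$ is even. By
\eqref{shape}, $f^i(x+\gamma) = Q(x^2)$, where $Q(x) = f^{i-1}(x+c)$ is monic
and irreducible of degree $N$.

Let $H(x) = \sum b_jx^j \in F[x]$ be a monic factor of $Q(x^2)$ with
$1 \leq \deg H \leq N$. Its roots are algebraic integers, so $b_j \in \calO$.
Write $H(x)H(-x) = R(x^2)$, where $\deg R = \deg H$. The square of a root of $H$
is a common root of $Q$ and $R$, so $Q$ divides $R$. Hence $\deg H = N$, and
$R=Q$ because both are monic. Now \eqref{shape} and \eqref{modtwo} give
\begin{equation} \label{modfour}
H(x)H(-x) = f_0^{i-1}(x)^2+c \equiv x^{2N} + 2ax^N + a^2+c \pmod{4}.
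\end{equation}

Modulo $\q$, the left side is $\sum b_j^2x^{2j}$. Therefore $b_j \in \q$ for
$0<j<N$, and $(a-b_0)^2 \equiv c \not\equiv 0 \bmod \q$. The coefficient of
$x^N$ on the left of \eqref{modfour} is
\[
2b_0 + 2\sum_{0<j<N/2} (-1)^j b_jb_{N-j} + (-1)^{N/2}b_{N/2}^2,
\]
and comparing it with $2a$ yields
\[
\pm b_{N/2}^2 \equiv 2(a-b_0) \pmod{2\q}.
\]
As $a-b_0 \notin \q$, this means that $2v_\q(b_{N/2}) = v_\q(2)$. But $v_\q(2)$
is odd, a contradiction.
\end{proof}

\begin{remark}
The hypothesis on $v_\q(2)$ cannot be dropped. Over $\Q(\sqrt2)$, the choice
$\gamma=1$, $m=0$ satisfies the other hypotheses with $\q = (\sqrt2)$, yet
$f^2(x+1) = x^4+1 = H(x)H(-x)$ with $H(x) = x^2+\sqrt2\,x+1$. The middle
coefficient of $H$ has valuation $v_\q(2)/2$, as the proof predicts.
\end{remark}

\begin{corollary}[{\cite[Corollary 3.2]{Jones}}] \label{numcor}
With $F$, $\calO$ and $\q$ as in Theorem \ref{numfield}, fix $m \in \calO$ and
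$n \geq 2$, and write $f_0(x) = x^2+m$. Let $s$ be a square in $\calO$ for which
$f_0^{n-1}(0)^2-s$ is neither in $\q$ nor a square in $F$. Define
$\gamma = s-f_0^n(0)$ and $f(x) = (x-\gamma)^2+\gamma+m$. Then each iterate
$f^i$ with $i \geq n$ is irreducible over $F$ and reducible modulo every prime
of $\calO$.
\end{corollary}

\begin{proof}
By \eqref{choice}, $-(\gamma+m) = f_0^{n-1}(0)^2-s$ and $f^n(\gamma)=s$. Since
$\gamma-m \equiv \gamma+m \bmod \q$, Theorem \ref{numfield} gives the first
assertion, and Proposition \ref{red} gives the second.
\end{proof}

\end{document}
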